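\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bW}{\overline{\mathcal{W}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{A sharp local Sobolev inequality on complete Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the local $\nu$-functional of a ball on a Ricci flow from below by the Nash entropy at its center. The dependence on the radius and the dependence on the scale are each optimal up to an additive constant, and the estimate holds on every complete Ricci flow, without any curvature assumption. This sharpens a theorem of Chan, Ma and Zhang: the coefficient $\sqrt n$ of the radius is replaced by the best possible one, $\sqrt{(n-1)/2}$. The proof rests on two new inequalities for the Nash entropy. As an application, we find the exact exponential rate at which a time-slice can collapse.
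\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Sharp local Sobolev inequalities}

A lower bound for Perelman's $\nu$-functional \cite{Per02} amounts to a Sobolev inequality. Q.~Zhang \cite{Zhq10} and Ye \cite{Ye15} used its monotonicity to control the Sobolev constant of a closed Ricci flow by the initial metric, and Wang \cite{W18} localized the functional to a domain. Chan, Ma and Zhang then found that the local functional is controlled by the Nash entropy \cite{HN14,Bam20} at a single point. They showed in \cite[Theorem 1.1]{CMZ23} that a complete $n$-dimensional Ricci flow with bounded curvature on $[-r^2,0]$ satisfies
\begin{equation}\label{CMZ}
\nu\left(B_0(x_0,Ar),g_0,\tau r^2\right)\ge \N_{x_0,0}(r^2)-\sqrt n\,A-\frac n2\tau-\frac n2\log(1+\tau).
\end{equation}

As far as we know, \eqref{CMZ} has remained the best estimate of its kind. It leaves two questions open. The first is the size of the error. Sobolev and noncollapsing constants are exponentials of $\nu$, so the coefficient of $A$ bounds the exponential rate at which a time-slice can degenerate, and one would like to know the true rate. The second is whether the curvature bound is needed. Huang and Peng \cite{HP26a,HP26b} have recently removed it from Perelman's monotonicity formula and from the pseudolocality theorems, which suggests that it is not.

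We answer both questions. In what follows, $(M^n,g_t)_{t\in I}$ is a smooth Ricci flow on a connected manifold of dimension $n\ge2$ whose time-slices are complete. \emph{No curvature bound is assumed.} Balls, distances and volumes at time $t$ are written $B_t(x,r)$, $\dist_t$ and $|\cdot|_t$. The remaining notation is explained in Section 2.

\begin{Theorem}\label{thm:main}
Suppose $(-r^2,0]\subseteq I$, and let $x_0\in M$ and $A,\tau>0$. Then
\begin{align}
\nu\left(B_0(x_0,Ar),g_0,\tau r^2\right)&\ge \N_{x_0,0}\left(\tfrac12r^2\right)-\sqrt{\frac{n-1}{2}}\,A-\frac n2\tau-\frac n2\log(1+\tau)-4n,\label{main1}\\
\nu\left(B_0(x_0,Ar),g_0,\tau r^2\right)&\ge \N_{x_0,0}(r^2)-\sqrt{\frac n2}\,A-\frac n2\tau-\frac n2\log\left(1+\tau\tanh\frac{A}{\sqrt{2n}}\right).\label{main2}
\end{align}
If $A\le(n/2)^{3/2}$, then \eqref{main2} also holds with $\sqrt{(n-1)/2}$ in place of $\sqrt{n/2}$.
\end{Theorem}

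Inequality \eqref{main2} is stronger than \eqref{CMZ} for all $A$ and $\tau$. In \eqref{main1} one may replace $\N_{x_0,0}(\frac12r^2)$ by the smaller quantity $\N_{x_0,0}(r^2)$. Each of the three terms of \eqref{main1} that involve $A$ or $\tau$ is exactly right, as hyperbolic manifolds show.

\begin{Proposition}\label{prop:sharp}
In every dimension $n\ge2$ there are complete Ricci flows on $(-1,0]$, with bounded curvature on compact time intervals, having the following properties.
\begin{enumerate}[(1)]
\item On the first flow, for every $\tau>0$ there is a constant $C$ such that $\nu(B_0(x_0,A),g_0,\tau)\le C-\sqrt{\frac{n-1}2}\,A$ for all large $A$.
\item On the second flow, there are constants $A$ and $C$ such that $\nu(B_0(x_0,A),g_0,\tau)\le C-\frac n2\tau-\frac n2\log\tau$ for all $\tau>0$.
\end{enumerate}
\end{Proposition}

Using these flows with $r$ slightly less than $1$, we see that $\sqrt{(n-1)/2}$ and $n/2$ are also the optimal coefficients of $A$ and $\tau$ under the hypotheses of \eqref{CMZ}.

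\medskip
\emph{Remark.} We make no claim that the constant $4n$ is optimal, or that the losses in $A$ and in $\tau$ are attained simultaneously. We also do not know whether \eqref{CMZ} holds with the coefficient $\sqrt{(n-1)/2}$ and no additive constant when $A>(n/2)^{3/2}$.
\medskip

Written as a Sobolev inequality, \eqref{main1} takes the following form; compare \cite[Corollary 1.2]{CMZ23}.

\begin{Corollary}\label{cor:sobolev}
Suppose $n\ge3$ and $(-r^2,0]\subseteq I$. Every $v\in W^{1,2}_0(B_0(x_0,Ar))$ satisfies
\[
\left(\int|v|^{\frac{2n}{n-2}}dg_0\right)^{\frac{n-2}{n}}\le C_n\exp\left(-\tfrac2n\N_{x_0,0}\left(\tfrac12r^2\right)+\tfrac{\sqrt{2(n-1)}}{n}A\right)\int\left(4|\nabla v|^2+\left(R+\tfrac n{r^2}\right)v^2\right)dg_0.
\]
\end{Corollary}

\subsection{A differential Harnack inequality for the Nash entropy}

Hein and Naber \cite{HN14} showed that the Nash entropy is Lipschitz in its base point. On a closed flow, Bamler \cite[Theorem 5.9]{Bam20} proved that $\N(x,s):=\N_{x,0}(s)$ satisfies $|\nabla\N|^2\le B(s)$, where
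\begin{equation}\label{defB}
B(s):=\frac n{2s}-\min\left\{0,\inf_M R_{g_{-s}}\right\}.
\end{equation}
His estimate is the source of the term $\sqrt n\,A$ in \eqref{CMZ}. Tensorial refinements of the heat kernel estimates behind it were given by Chow and Koirala \cite{CK26}. We find that the gradient in the base point is tied to the derivative in the scale, in the manner of the Li--Yau inequality \cite{LY86}.

\begin{Theorem}\label{thm:harnack}
Suppose $(-r^2,0]\subseteq I$. Then $\N$ is finite and locally Lipschitz on $M\times(0,r^2)$, and almost everywhere
\begin{equation}\label{HJ}
|\nabla\N|_{g_0}^2+\partial_s\N+\frac{(\partial_s\N)^2}{B(s)}\le0.
\end{equation}
Moreover, for all $x,y\in M$ and $0<s<r^2$,
\begin{equation}\label{harnack}
\N_{x,0}(r^2)\le\N_{y,0}(s)+\frac n2\log\left(1+\frac{r^2}{r^2-s}\sinh^2\frac{\dist_0(x,y)}{\sqrt{2n}\,r}\right).
\end{equation}
\end{Theorem}

In particular $|\nabla\N|^2\le B/4$, which halves Bamler's Lipschitz constant. We also get $|\nabla\N|^2\le-\partial_s\N$, which involves neither the dimension nor the curvature.

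\subsection{The optimal rate of decay of the Nash entropy}

Theorem \ref{thm:harnack} leads to the rate $\sqrt{n/2}$. On a closed flow, the same rate for the average of $\N$ over the scales follows from the dimensional Wasserstein contraction of Kopfer and Sturm \cite[Theorem 1.9]{KS18}; see \cite{MT10,BGG14} for its predecessors. To reach the optimal rate one has to discard the direction of transport, as in the proof of the Bishop--Gromov theorem or in the work of Cavalletti and Sturm \cite{CS12} on metric measure spaces. We do this by evolving a vector field whose divergence is the difference of two conjugate heat kernels.

\begin{Theorem}\label{thm:rate}
Suppose $(-r^2,0]\subseteq I$. For all $x,y\in M$,
\[
\frac1{r^2}\int_0^{r^2}\big(\N_{x,0}(s)-\N_{y,0}(s)\big)\,ds\le\sqrt{\frac{n-1}2}\,\frac{\dist_0(x,y)}{r}+\sqrt n+3.
\]
\end{Theorem}

\subsection{Applications to noncollapsing and to ancient flows}

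The propagation of noncollapsing along a Ricci flow has been studied in \cite{Per02,W18,J21,CMZ23}. Theorem \ref{thm:main} determines how fast it can deteriorate with the distance.

\begin{Corollary}\label{cor:volume}
Suppose $(-r^2,0]\subseteq I$. Let $x_0,y\in M$ and $0<\rho\le r$, and suppose that $R_{g_0}\le\rho^{-2}$ on $B_0(y,\rho)$. Then
\[
\frac{|B_0(y,\rho)|_0}{\rho^n}\ge c_n\,e^{\N_{x_0,0}(r^2/2)}\exp\left(-\sqrt{\frac{n-1}2}\,\frac{\dist_0(x_0,y)}{r}\right).
\]
If the curvature is bounded on compact time intervals, then $e^{\N_{x_0,0}(r^2/2)}$ may be replaced by $r^{-n}|B_0(x_0,r)|_0$. The coefficient $\sqrt{(n-1)/2}$ cannot be decreased.
\end{Corollary}

This is the rate that the Bishop--Gromov theorem would give if $\Ric_{g_0}\ge-\frac1{2r^2}g_0$, although no bound on the Ricci curvature is assumed. The corresponding coefficient in \cite[Corollary 1.4]{CMZ23} is $4n$.

The next statement was known for flows with bounded curvature on compact time intervals \cite[\S1.5]{CMZ23}.

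\begin{Corollary}\label{cor:ancient}
If $(-\infty,0]\subseteq I$, then $\nu(g_0)\ge\lim_{s\to\infty}\N_{x_0,0}(s)$ for every $x_0\in M$.
\end{Corollary}

Sections 3--6 carry the titles of the four subsections above and contain the corresponding proofs. Section 3 uses Theorems \ref{thm:harnack} and \ref{thm:rate}, whose proofs in Sections 4 and 5 do not depend on it.

\section{Preliminaries}

\subsection{The entropy functionals}

For a probability density $\rho$ on $(M,g)$, put
\[
S(\rho)=-\int\rho\log\rho\,dg,\qquad \F(\rho)=\int\left(4|\nabla\sqrt\rho|^2+R\rho\right)dg.
\]
A \emph{test function} in $\Omega\subseteq M$ is a probability density $u$ with $\sqrt u\in C_c^\infty(\Omega)$. Perelman's functional is
\[
\bW(g,u,\tau)=\tau\F(u)+S(u)-\frac n2\log(4\pi\tau)-n.
\]
The local functional $\nu(\Omega,g,\tau)$ is the infimum of $\bW(g,u,\sigma)$ over all test functions $u$ in $\Omega$ and all $0<\sigma\le\tau$. We write $\nu(g)=\nu(M,g,\infty)$.

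Let $\Box=\partial_t-\Delta$ and $\Box^*=-\partial_t-\Delta+R$. Let $K(x,t\,|\,y,t')$ be the minimal heat kernel, that is, the increasing limit of the Dirichlet heat kernels $K_j$ of an exhaustion $\Omega_j$ of $M$. If $M$ is closed, we take $\Omega_j=M$. For $s>0$ we write
\[
K_x=K(x,0\,|\,\cdot,-s),\qquad d\nu_x=K_x\,dg_{-s},\qquad S_x(s)=S(K_x),
\]
and we suppress $s$ when it is understood. The Nash entropy is
\[
\N_{x,0}(s)=S_x(s)-\frac n2\log(4\pi es).
\]
We shall see that it is finite and nonincreasing on $(0,r^2)$ when $(-r^2,0]\subseteq I$. By $\N_{x,0}(r^2)\in[-\infty,\infty)$ we mean its limit as $s\uparrow r^2$. This is the usual value when the curvature is bounded on $[-r^2,0]$.

\subsection{The heat equation on a complete Ricci flow}

The facts in this subsection are known; see \cite{Che09,KP11,HP26a,HP26b}. We recall why they need no curvature bound. Fix $[a,b]\subseteq I$ and put $P\varphi(x,t)=\int K(x,t\,|\,\cdot,a)\varphi\,dg_a$.

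\begin{Lemma}[Chen's maximum principle]\label{lem:max}
Let $w$ be continuous on $M\times[a,b]$ and smooth for $t>a$. Let $C_0\ge0$ and $c>0$. If $w(\cdot,a)\le C_0$, and $\Box w\le-cw^2$ wherever $w>C_0$, then $w\le C_0$.
\end{Lemma}

\begin{proof}
Fix $o\in M$. The function $d=\dist_t(o,\cdot)$ is continuous and proper on $M\times[a,b]$. Hence $\Ric$ is bounded on $\{d\le1\}$, and \cite[Lemma 8.3(a)]{Per02} gives $\Box d\ge-C$ on $\{d\ge1\}$ in the barrier sense. Let $\psi$ be a nonincreasing cutoff function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $(\psi')^2\le C\psi$. For $L\ge1$, the function $\phi=\psi(d/L)$ satisfies $\Box\phi+2|\nabla\phi|^2/\phi\le C/L$. Put $v=w-C_0$. At a positive maximum of $\phi v$ we have $0\le\Box(\phi v)\le-c\phi v^2+Cv/L$. So $\phi v\le C/(cL)$ everywhere, and we let $L\to\infty$.
\end{proof}

We shall use the following six facts.

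\begin{enumerate}[(H1)]
\item \emph{$R_{g_t}\ge-\frac n{2(t-a)}$ for $t>a$.} Apply the lemma to $-(t-a)R-\frac n2$ with $C_0=0$.

\item \emph{If $w$ is bounded and $\Box w\le0$, then $w\le\sup w(\cdot,a)$.} Apply the lemma to $w-\sup w(\cdot,a)-\varepsilon(t-a)$. In particular $P1=1$, so each $\nu_x$ is a probability measure.

\item \emph{If $\varphi$ is smooth and bounded, with bounded gradient, then $|\nabla P\varphi|\le\sup|\nabla\varphi|_{g_a}$.} Indeed, let $F=P\varphi$, which is smooth up to $t=a$ by local regularity. The function $w=(F^2+7\sup F^2+1)|\nabla F|^2$ satisfies $\Box w\le-|\nabla F|^4$, so it is bounded by the lemma. Now apply (H2) to $|\nabla F|^2$.

\item \emph{If $H$ is smooth and bounded below, and $\Box H\ge-c$ for a constant $c$, then $H(x,b)\ge P(H(\cdot,a))(x,b)-c(b-a)$.} Compare $H+c(t-a)$, raised by a constant so as to be nonnegative, with the Dirichlet solutions on $\Omega_j$, and use $P1=1$.

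\item \emph{If $G\ge0$ is smooth and the negative part of $\Box^*G$ is integrable on $M\times[a,b]$, then}
\[
\int G\,dg_a\ge\int G\,dg_b+\int_a^b\!\!\int\Box^*G\,dg_t\,dt.
\]
On $\Omega_j$, the function $G$ dominates the Dirichlet solution with the same terminal value and the same right-hand side. Write this solution by Duhamel's formula, integrate it at time $a$, let $j\to\infty$, and use $P1=1$.

\item \emph{If $(-1,0]\subseteq I$, then $\sup K_x(\cdot,s)$ is locally bounded in $(x,s)\in M\times(0,1)$.} By (H1), $\int K(\cdot,t\,|\,z,-s)\,dg_t$ is bounded independently of $z$. Apply the local mean value inequality near $(x,0)$ to the solution $K(\cdot,\cdot\,|\,z,-s)$ of the heat equation.
\end{enumerate}

\subsection{Energy and entropy along a conjugate heat flow}

Here and in Sections 3--5 we rescale so that $r=1$. Thus $(-1,0]\subseteq I$, and by (H1)
\begin{equation}\label{Rlower}
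R_{g_{-s}}\ge-\frac n{2(1-s)}\qquad\text{for }0\le s<1.
\end{equation}

The next lemma is a dual form of Perelman's monotonicity. The weighted scalar curvature $R+2\Delta F-|\nabla F|^2$ is known to be a supersolution of the heat equation when $\Box F=0$, see Streets \cite{Str22}, and related estimates with time-dependent weights were studied by Flaim and Hupp \cite{FH25}. Adding a multiple of $R$ to control $\Delta F$ is a device of Bamler and Zhang \cite{BZ17}. The use of duality to bound $\F$ on a complete flow is due to Huang and Peng \cite{HP26a}.

\begin{Lemma}\label{lem:dual}
Let $0<s<1$, $\theta,\kappa\in\mathbb R$ and $F\in C_c^\infty(M)$, and put $\hat F(x)=\int F\,d\nu_x$. Then
\begin{equation}\label{dual}
\int\left(\theta^2R+2\theta\Delta F-|\nabla F|^2\right)d\nu_x\le\left(\kappa^2R+2\kappa\Delta\hat F-|\nabla\hat F|^2\right)(x)+\frac{n(\theta-\kappa)^2}{2s},
\end{equation}
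where the left side is computed with $g_{-s}$ and the right side with $g_0$.
\end{Lemma}

\begin{proof}
Extend $F$ to $M\times[-s,0]$ by $PF$. Its gradient is bounded by (H3). Let $\xi(t)$ be the affine function with $\xi(-s)=\theta$ and $\xi(0)=\kappa$. For $\varepsilon>0$, put
\[
H=(\xi^2+\varepsilon)R+2\xi\Delta F-|\nabla F|^2,\qquad Z=\xi R+\Delta F.
\]
Since $\Box R=2|{\Ric}|^2$, $\Box\Delta F=2\langle\Ric,\nabla^2F\rangle$ and $\Box|\nabla F|^2=-2|\nabla^2F|^2$, we have
\[
\Box H=2|\xi\Ric+\nabla^2F|^2+2\xi'Z+2\varepsilon|{\Ric}|^2\ge\frac2nZ^2+2\xi'Z+\frac{2\varepsilon}nR^2\ge-\frac n2(\xi')^2.
\]
Moreover $H=2\xi Z+(\varepsilon-\xi^2)R-|\nabla F|^2$, so $H^2\le C(Z^2+R^2+1)$. Hence $\Box H\ge cH^2-C$ for some constants $c,C>0$. By \eqref{Rlower}, $H(\cdot,-s)$ is bounded below. Lemma \ref{lem:max}, applied to $-H$ with $C_0$ large, shows that $H$ is bounded below. Now apply (H4), estimate the term $\varepsilon R$ at time $-s$ by \eqref{Rlower}, and let $\varepsilon\to0$.
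\end{proof}

To avoid questions of integrability we regularize the entropy. For $\delta>0$, put
\[
\Phi_\delta(\rho)=\rho\log(\rho+\delta),\qquad S^\delta(\rho)=-\int\Phi_\delta(\rho)\,dg,\qquad\chi_\delta=\rho\,\Phi_\delta''(\rho)=1-\frac{\delta^2}{(\rho+\delta)^2}.
\]
The function $\Phi_\delta$ is convex. If $\rho$ is a bounded positive probability density, then $S^\delta(\rho)$ is finite, and as $\delta\downarrow0$ we have $S^\delta(\rho)\uparrow S(\rho)\in(-\infty,\infty]$ and $0\le\chi_\delta\uparrow1$.

\begin{Proposition}\label{prop:energy}
Let $u$ be a test function on $(M,g_0)$. Put $p=\frac2n\F(u)\ge-1$ and $u_s=\int K_y\,u(y)\,dg_0(y)$. The following hold for $0<s<1$.
\begin{enumerate}[(1)]
\item $-\frac n{2(1-s)}\le\F(K_x)\le\frac n{2s}$, and $\F(u_s)\le\frac n2\cdot\frac p{1+ps}$.
\item Let $\rho=e^{-f}$ be $K_x$ or $u_s$. Then $S^\delta(\rho)$ is locally Lipschitz in $s$, and
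\begin{equation}\label{dS}
\frac d{ds}S^\delta(\rho)=\int\left(\chi_\delta|\nabla f|^2+\frac{\rho}{\rho+\delta}R\right)\rho\,dg_{-s}.
\end{equation}
Hence $S(\rho)$ is either identically $+\infty$, or locally Lipschitz with derivative $\F(\rho)$.
\item $\displaystyle\int S_y(s)\,u(y)\,dg_0(y)\le S(u)+\frac n2\log(1+ps)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Both $K_x$ and $u_s$ are smooth positive probability densities. They are bounded, by (H6) and by the maximum principle on $\Omega_j$ respectively, and $u_s$ is smooth and bounded up to $s=0$. We claim that any such density $\rho=e^{-f}$ on a complete manifold satisfies
\begin{equation}\label{fisher}
\int|\nabla f|^2\rho\le\sup_{F\in C_c^\infty(M)}\int\left(2\Delta F-|\nabla F|^2\right)\rho.
\end{equation}
Take $F=-\phi^2\log(1+\rho/\delta)$, where $0\le\phi\le1$ is a cutoff function, and put $\eta=\rho/(\rho+\delta)$. As $\rho$ is bounded, $\nabla F=\phi^2\eta\nabla f+Y$ with $|Y|\le C_\delta\phi\eta|\nabla\phi|$. Therefore
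\[
2\langle\nabla F,\nabla f\rangle-|\nabla F|^2\ge(1-\varepsilon)\phi^2\eta|\nabla f|^2-C_{\delta,\varepsilon}|\nabla\phi|^2.
\]
Integrate this against $\rho$. Let $\phi\to1$ with $\sup|\nabla\phi|\to0$, and then let $\delta,\varepsilon\to0$. This proves \eqref{fisher}.

(1) The lower bound is \eqref{Rlower}. Taking $\theta=1$ and $\kappa=0$ in \eqref{dual}, and using \eqref{fisher}, we get $\F(K_x)\le\frac n{2s}$. Next, integrate \eqref{dual} with $\theta=1$ against $u$. Since $\int(2\kappa\Delta\hat F-|\nabla\hat F|^2)u\le4\kappa^2\int|\nabla\sqrt u|^2$, we obtain $\F(u_s)\le\frac n2\left(\kappa^2p+(1-\kappa)^2/s\right)$. Choose $\kappa=1/(1+ps)$.

(2) A direct computation shows that $-\Box^*\Phi_\delta(\rho)$ is the integrand in \eqref{dS}. By (1) and \eqref{Rlower}, the integral $\int(|\nabla f|^2+|R|)\rho$ is locally bounded in $s$; for $u_s$ this holds up to $s=0$. On a compact time interval we have $|\Phi_\delta(\rho)|\le C\rho$. Applying (H5) to both functions $C\rho\pm\Phi_\delta(\rho)$ gives \eqref{dS} in integrated form. Dominated convergence gives the last assertion.

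(3) By (1) and (2), $S(u_s)\le S(u)+\frac n2\log(1+ps)$. Jensen's inequality gives $\int S^\delta(K_y)u(y)\,dg_0(y)\le S^\delta(u_s)$. Let $\delta\downarrow0$.
\end{proof}

Theorem \ref{thm:harnack} will show that $S_x$ is finite. It then follows from (1) and (2) that $\N_{x,0}$ is nonincreasing, and that
\begin{equation}\label{scales}
\frac n2\log\big(2\min\{s,1-s\}\big)\le S_x(s)-S_x\left(\tfrac12\right)\le\frac n2\log2.
\end{equation}
In particular $S_x$ is integrable over $(0,1)$.

\section{Sharp local Sobolev inequalities}

We now deduce Theorem \ref{thm:main} from Theorems \ref{thm:harnack} and \ref{thm:rate}, and then give the examples. As in \cite{CMZ23}, a test function is compared with the Nash entropies of the points in its support; this is the content of Proposition \ref{prop:energy}(3). We use that comparison at a well-chosen scale to get \eqref{main2}, and we average it over all scales to get \eqref{main1}.

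\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The right sides of \eqref{main1} and \eqref{main2} decrease in $\tau$. So it is enough to bound $\bW(g_0,u,\tau)$ for a test function $u$ in $B_0(x_0,A)$. Put
\[
q=\sqrt{1+p}=\sqrt{1+\tfrac2n\F(u)},\qquad \tilde S=S(u)-\tfrac n2\log(4\pi e),
\]
so that
\begin{equation}\label{Wq}
\bW(g_0,u,\tau)=\tilde S+\frac n2\left(\tau q^2-\tau-\log\tau-1\right).
\end{equation}

We begin with \eqref{main1}. By Theorem \ref{thm:rate} and \eqref{scales}, every $y\in B_0(x_0,A)$ satisfies
\[
\int_0^1S_y(s)\,ds\ge S_{x_0}\left(\tfrac12\right)-\frac n2-\sqrt{\frac{n-1}2}\,A-\sqrt n-3.
\]
Integrate Proposition \ref{prop:energy}(3) over $s$, and use $\int_0^1\log(1+ps)\,ds\le\log(1+p/2)$. This gives
\[
\N_{x_0,0}\left(\tfrac12\right)\le\tilde S+\frac n2\log(1+q^2)+\sqrt{\frac{n-1}2}\,A+\frac n2+\sqrt n+3.
\]
Since $1+q^2\le(1+\tau^{-1})(1+\tau q^2)$, we have $\log(1+q^2)\le\log(1+\tau)-\log\tau+\tau q^2$. Together with \eqref{Wq}, this proves \eqref{main1} with the constant $n+\sqrt n+3\le4n$.

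For \eqref{main2}, put $\lambda=A/\sqrt{2n}$ and $T=\tanh\lambda$. Combining Proposition \ref{prop:energy}(3) with \eqref{harnack}, and writing $z=(1-s)/s$, we find
\begin{align*}
\frac2n\left(\N_{x_0,0}(1)-\tilde S\right)&\le\log\left[\left(\frac1s+p\right)\left(1+\frac{\sinh^2\lambda}{1-s}\right)\right]\\
&=\log\left[(z+q^2)\left(1+\frac{T^2}z\right)\right]+2\log\cosh\lambda.
\end{align*}
The infimum of the last bracket over $z>0$ is $(q+T)^2$. Hence
\begin{equation}\label{stam}
\N_{x_0,0}(1)\le\tilde S+n\log(q+T)+n\log\cosh\lambda.
\end{equation}
By the Cauchy--Schwarz inequality, $\tau(q+T)^2\le(1+\tau T)(\tau q^2+T)$. Also $\log(\tau q^2+T)\le\tau q^2+T-1$. So \eqref{Wq} and \eqref{stam} yield
\[
\bW(g_0,u,\tau)\ge\N_{x_0,0}(1)-\frac n2\big(2\log\cosh\lambda+T\big)-\frac n2\tau-\frac n2\log(1+\tau T).
\]
Now $2\log\cosh\lambda+T=2\lambda-\gamma(\lambda)$, where $\gamma(\lambda)=2\log(1+T)-T$. We have $\gamma(0)=0$ and $\gamma'=(1-T)^2$, so $\gamma$ is nonnegative, increasing and concave. Since $n\lambda=\sqrt{n/2}\,A$, this proves \eqref{main2}.

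Finally, if $A\le(n/2)^{3/2}$, then $\lambda\le n/4$. As $\gamma(\frac12)>0.297$, concavity gives
\[
\gamma(\lambda)\ge\frac{4\lambda}n\gamma\left(\tfrac12\right)\ge\frac{2\lambda}{n(1+1/\sqrt2)}\ge2\lambda\left(1-\sqrt{1-\tfrac1n}\right).
\]
Thus $\frac n2(2\lambda-\gamma(\lambda))\le\sqrt{(n-1)/2}\,A$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:sharp}}]
If $g_0$ has constant sectional curvature $-k^2=-\frac1{2(n-1)}$, then $g_t=(1+t)g_0$ is a Ricci flow on $(-1,0]$, and $R_{g_0}=-\frac n2$.

For (1), take the cusp $M=\mathbb R\times T^{n-1}$ with $g_0=d\varrho^2+e^{-2k\varrho}g_{\rm flat}$, and take $x_0\in\{\varrho=0\}$. The volume density is $e^{-c\varrho}$ with $c=(n-1)k=\sqrt{(n-1)/2}$. Fix a test function $u=u(\varrho)$ supported in $\{-2<\varrho<-1\}$. Then $u_A=e^{cA}u(\varrho-A)$ is a test function. It is supported in $B_0(x_0,A)$ for large $A$, because the diameter of the torus $\{\varrho=\text{const}\}$ tends to zero as $\varrho\to\infty$. We have $\F(u_A)=\F(u)$ and $S(u_A)=S(u)-cA$, which proves (1).

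For (2), let $M$ be a closed hyperbolic manifold, let $A$ exceed its diameter, and use the constant test function.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:sobolev}}]
Let $\nu_0$ be the right side of \eqref{main1} for $\tau=1$, and put $\mathcal E(v)=\int(4|\nabla v|^2+(R+n)v^2)\,dg_0$. If $\int v^2dg_0=1$, then
\[
\int v^2\log v^2\,dg_0\le\sigma\mathcal E(v)-\frac n2\log\sigma-\nu_0\qquad\text{for }0<\sigma\le1.
\]
Since $R+n\ge\frac n2$, the right side increases for $\sigma\ge1$, so the inequality holds for all $\sigma>0$. For an energy with nonnegative potential, such a family of logarithmic Sobolev inequalities implies $\|v\|^2_{2n/(n-2)}\le C_ne^{-2\nu_0/n}\mathcal E(v)$; see \cite{Zhq10,Ye15}.
\end{proof}

\section{A differential Harnack inequality for the Nash entropy}

This section contains the proof of Theorem \ref{thm:harnack}. The entropy is concave, so near each point $x$ the function $y\mapsto S_y(s)$ is touched from above by the time-zero slice of a solution of the heat equation. Lemma \ref{lem:dual} estimates the gradient of this solution, and we optimize over $\theta$. The resulting inequality says that a modification of $\N$ is $1$-Lipschitz for a metric of hyperbolic type on $M\times(0,1)$, and this makes it easy to integrate.

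\begin{proof}[\textbf{Proof of Theorem \ref{thm:harnack}}]
Fix $s\in(0,1)$. Write $K_x=e^{-f}$, $S^\delta_x=S^\delta(K_x)$, and
\[
\mathcal I=\int|\nabla f|^2d\nu_x,\qquad Q=\frac n{2s}-\F(K_x)\ge0.
\]
Then
\begin{equation}\label{IQ}
\mathcal I+Q=\frac n{2s}-\int R\,d\nu_x\le B(s)\le\frac n{2s(1-s)}.
\end{equation}

\medskip
\noindent\textbf{Claim.} The function $x\mapsto S^\delta_x$ is locally Lipschitz. At every point of differentiability and for every $\theta\in\mathbb R$,
\begin{equation}\label{claim}
|\nabla S^\delta_x|^2\le\theta^2(\mathcal I+Q)-\int\left(2\theta\chi_\delta-\chi_\delta^2\right)|\nabla f|^2d\nu_x.
\end{equation}

\begin{proof}[Proof of the Claim]
Fix $x$ and put $F=-\Phi_\delta'(K_x)$. This function is smooth, and by (H6) it is bounded, locally uniformly in $x$. Its gradient is $\nabla F=\chi_\delta\nabla f$. With $\hat F(y)=\int F\,d\nu_y$, the convexity of $\Phi_\delta$ gives
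\[
S^\delta_y-S^\delta_x\le\hat F(y)-\hat F(x)\qquad\text{for all }y\in M.
\]
Interior estimates for the heat equation bound $\nabla\hat F$ on compact sets in terms of $\sup|F|$. Hence $S^\delta$ is locally Lipschitz, and $\nabla S^\delta_x=\nabla\hat F(x)$ if it is differentiable at $x$.

Choose cutoff functions $\phi_j\to1$ with $\sup|\nabla\phi_j|\to0$, and put $F_j=\phi_jF$. Taking $\kappa=0$ in \eqref{dual} and integrating by parts, we get
\[
|\nabla\hat F_j|^2(x)\le\theta^2(\mathcal I+Q)-\int\left(2\theta\langle\nabla F_j,\nabla f\rangle-|\nabla F_j|^2\right)d\nu_x.
\]
Since $\mathcal I<\infty$, we have $\nabla F_j\to\nabla F$ in $L^2(\nu_x)$. By bounded convergence and interior estimates, $\nabla\hat F_j(x)\to\nabla\hat F(x)$. This proves \eqref{claim}.
\end{proof}

Taking $\theta=0$ gives $|\nabla S^\delta|^2\le B(s)$. Together with \eqref{dS}, this shows that the functions $S^\delta$ are locally Lipschitz on $M\times(0,1)$, uniformly in $\delta$. Their increasing limit $S$ is finite at some point, by Proposition \ref{prop:energy}(3). So it is finite and locally Lipschitz everywhere, and the convergence is locally uniform. By Proposition \ref{prop:energy}(2), $\partial_s\N=-Q$ almost everywhere.

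For fixed $s$ and $\theta$, the right side of \eqref{claim} converges boundedly as $\delta\to0$, and $\nabla S^\delta$ converges weakly to $\nabla\N$ in $L^2_{\rm loc}$. By lower semicontinuity and \eqref{IQ},
\[
|\nabla\N|^2\le\theta^2Q+(1-\theta)^2\mathcal I\le\theta^2Q+(1-\theta)^2(B-Q)
\]
almost everywhere. Outside a null set this holds for all rational $\theta$, and hence for all real $\theta$. The choice $\theta=1-Q/B$ gives $|\nabla\N|^2\le Q-Q^2/B$, which is \eqref{HJ}.

It remains to integrate. By \eqref{IQ}, inequality \eqref{HJ} still holds with $\frac n{2s(1-s)}$ in place of $B$. In terms of
\[
h(x,s)=\frac2n\N(x,s)+\frac12\log\frac s{1-s}
\]
it becomes
\[
\frac n2|\nabla h|^2+s(1-s)(\partial_sh)^2\le\frac1{4s(1-s)}.
\]
Substitute $s=\sin^2(\beta/2)$ with $\beta\in(0,\pi)$. We find that $h$ is $1$-Lipschitz on $M\times(0,\pi)$ for the metric
\[
\frac{\frac2ng_0+d\beta^2}{\sin^2\beta}.
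\]
The strip $\mathbb R\times(0,\pi)$ with the metric $(d\alpha^2+d\beta^2)/\sin^2\beta$ is isometric to the hyperbolic upper half-plane, by the map $e^{\alpha+i\beta}$. A complete $g_0$-geodesic that is minimizing between $x$ and $y$ gives a $1$-Lipschitz map of this strip into $M\times(0,\pi)$. Therefore $h(x,s')-h(y,s)\le D$, where
\[
\cosh D=\frac{\cosh\alpha-\cos\beta\cos\beta'}{\sin\beta\sin\beta'},\qquad\alpha=\sqrt{\tfrac2n}\,\dist_0(x,y).
\]
Using $e^D\le2\cosh D$, $\cos\beta=1-2s$ and $\sin\beta=2\sqrt{s(1-s)}$, we obtain
\[
\frac2n\big(\N_{x,0}(s')-\N_{y,0}(s)\big)\le\log\frac{\cosh\alpha-(1-2s)(1-2s')}{2s'(1-s)}.
\]
As $s'\uparrow1$, the fraction tends to $1+\sinh^2(\alpha/2)/(1-s)$. This proves \eqref{harnack}.
\end{proof}

\section{The optimal rate of decay of the Nash entropy}

In this section we prove Theorem \ref{thm:rate}. We join $K_x$ to $K_y$ by a vector field $m$ with $\dv m=K_x-K_y$, as in Beckmann's formulation of optimal transport, and we evolve $m$ by a conjugate heat equation. The rate at which its mass decreases controls the divergence of the unit vector field $m/|m|$, which is a trace over only $n-1$ directions. The same divergence measures the difference of the two entropies. To avoid the zeros of $m$, we use $(|m|^2+K_y^2)^{1/2}$ in place of $|m|$.

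Fix $x,y\in M$ and put $d=\dist_0(x,y)$. For $0\le s<1$, let
\[
W(s)=\sup\left\{\int\varphi\,d\nu_y-\int\varphi\,d\nu_x\ :\ \varphi\in C_c^\infty(M),\ |\nabla\varphi|_{g_{-s}}\le1\right\},
\]
where $\nu_x=\delta_x$ and $\nu_y=\delta_y$ at $s=0$. By a cutoff argument, the supremum does not change if we allow all smooth bounded $\varphi$ with $|\nabla\varphi|\le1$. So (H3) and the semigroup property show that $W$ is nonincreasing, and $0\le W\le d$.

Given a vector field $m$ on the slice $t=-s$, we write
\begin{equation}\label{weLJ}
w=\sqrt{|m|^2+K_y^2},\qquad e=\frac mw,\qquad L(s)=\int w\,dg_{-s},\qquad J(s)=\int w\,|{\dv e}|\,dg_{-s}.
\end{equation}

\begin{Lemma}\label{lem:flux}
For every $\sigma\in[0,1)$ there is a smooth family of vector fields $m$, defined for $s\in(\sigma,1)$, with the following properties: $\dv m=K_x-K_y$; the function $L$ is nonincreasing and at most $W(\sigma)+1$; and
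\begin{equation}\label{JL}
J^2\le-\big((n-1)L+1\big)L'\qquad\text{for almost every }s.
\end{equation}
\end{Lemma}

\begin{proof}
Consider the heat equation for $1$-forms,
\begin{equation}\label{forms}
\partial_t\omega=\Delta\omega-\Ric(\omega),
\end{equation}
where $\Delta$ is the rough Laplacian. Its solutions satisfy $\Box|\omega|^2=-2|\nabla\omega|^2$. By Kato's inequality, its Dirichlet kernels on $\Omega_j$ satisfy $|\mathbf K_j|\le K_j\le K$. By interior estimates, a subsequence converges smoothly to a kernel $\mathbf K$ with $|\mathbf K|\le K$. For smooth compactly supported initial data, $\mathbf K$ gives a bounded solution of \eqref{forms}, and bounded solutions are unique by (H2). If $\varphi\in C_c^\infty(M)$, then $dP\varphi$ is a bounded solution by (H3). So it is the solution that $\mathbf K$ produces from $d\varphi$.

On the slice $t=-\sigma$, the linear functional $d\varphi\mapsto\int\varphi\,d\nu_y-\int\varphi\,d\nu_x$, defined for $\varphi\in C_c^\infty(M)$, has norm $W(\sigma)$ with respect to $\sup|d\varphi|$. By the Hahn--Banach and Riesz theorems, it is represented by a vector-valued measure $\Gamma$ of total mass $W(\sigma)$. By cutting off, the representation extends to smooth bounded $\varphi$ with bounded gradient. For $s>\sigma$, define
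\[
m(z,s)=\int\mathbf K(z',-\sigma\,|\,z,-s)^*\,d\Gamma(z'),\qquad\rho(z,s)=K_y(z,s)+\int K(z',-\sigma\,|\,z,-s)\,d|\Gamma|(z').
\]
By interior estimates both are smooth. The function $\rho$ solves $\Box^*\rho=0$, has constant mass $W(\sigma)+1$, and dominates $w$. The field $m$ solves the adjoint of \eqref{forms}, namely
\[
\partial_sm=\Delta m-\Ric(m)-Rm.
\]
If $\varphi\in C_c^\infty(M)$ is placed at time $-s$, then
\[
\int d\varphi(m)\,dg_{-s}=\Gamma\big(dP\varphi(\cdot,-\sigma)\big)=\int\varphi\,(K_y-K_x)\,dg_{-s}.
\]
That is, $\dv m=K_x-K_y$.

Let $\tilde e=(m,K_y)/w$, a unit section of $TM\oplus\mathbb R$. Since $\partial_sg=2\Ric$, the Ricci terms cancel in the evolution of $|m|^2$, and we get $\Box^*w=-w|\nabla\tilde e|^2$. Apply (H5) to $\rho-w\ge0$. For $\sigma<s_1<s_2<1$ this gives
\begin{equation}\label{dissipation}
L(s_2)+\int_{s_1}^{s_2}\!\!\int w|\nabla\tilde e|^2\,dg_{-s}\,ds\le L(s_1)\le W(\sigma)+1.
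\end{equation}

Let $E_1,\dots,E_n$ be an orthonormal basis of a tangent space of $M$. Since $\nabla_i\tilde e\perp\tilde e$,
\[
\dv e=\sum_i\big\langle\nabla_i\tilde e,\ E_i-\langle E_i,\tilde e\rangle\tilde e\big\rangle.
\]
Therefore
\[
(\dv e)^2\le\left(n-|e|^2\right)|\nabla\tilde e|^2\le\left(n-1+\frac{K_y}w\right)|\nabla\tilde e|^2.
\]
By the Cauchy--Schwarz inequality, $J^2\le((n-1)L+1)\int w|\nabla\tilde e|^2$. Together with \eqref{dissipation}, this proves \eqref{JL}.
\end{proof}

\begin{Lemma}\label{lem:slice}
Fix $s\in(0,1)$. Let $m$ be a smooth vector field with $\dv m=K_x-K_y$ for which $L$ and $J$ are finite. Then
\[
S_x(s)-S_y(s)\le J+2s+\log\left(L-W+\sqrt\pi\right).
\]
\end{Lemma}

\begin{proof}
All integrals are taken on the slice $t=-s$. For $0<\delta<1$, put
\[
\psi(z)=\log\frac{z+\delta}{1+\delta z},\qquad\Psi(z)=\int_0^z\psi.
\]
The function $\psi$ is bounded, $\psi(1)=0$, and $0<\psi'(z)\le1/z$. Hence $0\le z\psi(z)-\Psi(z)\le z$. From $m=we$ we compute
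\[
\dv\big(\Psi(w)e\big)=\psi(w)\dv m-\big(w\psi(w)-\Psi(w)\big)\dv e.
\]
The field $\Psi(w)e$ and its divergence are integrable. Since $M$ is complete, the divergence has integral zero. As $\psi$ is increasing and $w\ge K_y$, it follows that
\[
\int\psi(K_y)\,d\nu_y-\int\psi(w)\,d\nu_x\le\int\psi(w)(K_y-K_x)\le J.
\]
Let $\delta\to0$. The first integral tends to $-S_y$, because $|\psi(z)|\le|\log z|$ and $K_y\log K_y$ is integrable by Theorem \ref{thm:harnack}. Fatou's lemma applies to the second, because $\psi(w)\le(\log K_x)_++w/K_x\in L^1(\nu_x)$. We obtain
\begin{equation}\label{relent}
S_x-S_y\le J+\int\log\frac w{K_x}\,d\nu_x.
\end{equation}

To estimate the last term, let $\varepsilon>0$ and choose $\varphi\in C_c^\infty(M)$ with $|\nabla\varphi|\le1$ and
\[
\int\langle m,\nabla\varphi\rangle=\int\varphi\,d\nu_y-\int\varphi\,d\nu_x\ge W-\varepsilon.
\]
Put $\bar\varphi=\int\varphi\,d\nu_x$. By (H3) we have $\Box(P\varphi)^2\ge-2$, so (H4) gives $\int(\varphi-\bar\varphi)^2d\nu_x\le2s$. Let $\zeta=e^{-(\varphi-\bar\varphi)^2}$. Then $\zeta\nabla\varphi$ is the gradient of a compactly supported function whose oscillation is at most $\sqrt\pi$. Hence $\int\zeta\langle m,\nabla\varphi\rangle\le\sqrt\pi$. Since $\zeta\le1$ and $w\ge\langle m,\nabla\varphi\rangle$,
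\[
\int\zeta w\le\int\big(w-\langle m,\nabla\varphi\rangle\big)+\int\zeta\langle m,\nabla\varphi\rangle\le L-W+\varepsilon+\sqrt\pi.
\]
By Jensen's inequality,
\[
\int\log\frac w{K_x}\,d\nu_x=\int(\varphi-\bar\varphi)^2d\nu_x+\int\log\frac{\zeta w}{K_x}\,d\nu_x\le2s+\log\left(L-W+\varepsilon+\sqrt\pi\right).
\]
Insert this in \eqref{relent} and let $\varepsilon\to0$.
\end{proof}

A single application of Lemma \ref{lem:flux} would leave an error of order $\log d$, since $L-W$ could become as large as $d$. We avoid this by starting afresh whenever $m$ is no longer close to optimal.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate}}]
Fix an integer $k\ge\max\{d,1\}$, put $s_i=i/k$, and set $W(1)=0$. We define $m$ successively on the intervals $(s_i,s_{i+1})$. On the first interval we use Lemma \ref{lem:flux} with $\sigma=0$. At $s_i$, for $1\le i<k$, we keep the current family if $L(s_i)\le W(s_i)+1$. Otherwise we replace it by the family given by Lemma \ref{lem:flux} with $\sigma=s_i$.

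A replacement decreases $L$. So the resulting function $L$ is nonincreasing on $(0,1)$, it is at most $d+1$, and \eqref{JL} holds almost everywhere. It follows that
\[
\int_0^1J\,ds\le\left(\int_0^1J^2ds\right)^{\frac12}\le\sqrt{\frac{n-1}2}\left(d+1+\frac1{n-1}\right)\le\sqrt{\frac{n-1}2}\,d+\sqrt n.
\]
On $(s_i,s_{i+1})$ we have $L\le W(s_i)+1$ and $W\ge W(s_{i+1})$. Summing over $i$,
\[
\int_0^1(L-W)\,ds\le1+\frac dk\le2.
\]
Now integrate Lemma \ref{lem:slice} over $s$ and use the concavity of the logarithm:
\[
\int_0^1\big(\N_{x,0}(s)-\N_{y,0}(s)\big)\,ds=\int_0^1(S_x-S_y)\,ds\le\sqrt{\frac{n-1}2}\,d+\sqrt n+1+\log\left(2+\sqrt\pi\right).
\]
Since $\log(2+\sqrt\pi)<2$, the theorem follows.
\end{proof}

\section{Applications to noncollapsing and to ancient flows}

The two remaining corollaries follow from \eqref{main1} and \eqref{main2} respectively.

\begin{proof}[\textbf{Proof of Corollary \ref{cor:volume}}]
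We use Perelman's noncollapsing argument in the local form given in \cite[\S3]{W18}: if $R_g\le\rho^{-2}$ on a ball $B$ of radius $\rho$ in a complete manifold, then $|B|\ge c_ne^{\nu(B,g,\rho^2)}\rho^n$. The ball $B_0(y,\rho)$ lies in $B_0(x_0,Ar)$ for $A=\dist_0(x_0,y)/r+1$. So the first assertion follows from \eqref{main1} with $\tau=1$.

If the curvature is bounded on compact time intervals, then Bamler's volume estimate \cite[Theorem 8.1]{Bam20}, in the form used in the proof of \cite[Corollary 1.4]{CMZ23}, gives $|B_0(x_0,r)|_0\le C_ne^{\N_{x_0,0}(r^2/2)}r^n$. This proves the second assertion.

For the last one, take $r=\rho=1$ on the cusp from the proof of Proposition \ref{prop:sharp}. There $R<0$. If $y$ moves into the thin end along the ray from $x_0$, then $|B_0(y,1)|_0\le C\exp\big(-\sqrt{(n-1)/2}\,\dist_0(x_0,y)\big)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:ancient}}]
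Fix $A_0,\tau_0>0$ and apply \eqref{main2} with $A=A_0/r$ and $\tau=\tau_0/r^2$. As $r\to\infty$, all the error terms tend to zero, so
\[
\nu\left(B_0(x_0,A_0),g_0,\tau_0\right)\ge\lim_{s\to\infty}\N_{x_0,0}(s).
\]
Every test function is supported in some ball $B_0(x_0,A_0)$, and $\tau_0$ is arbitrary. This proves the corollary.
\end{proof}

\begin{thebibliography}{CMZ23}

\bibitem[Bam20]{Bam20} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[BZ17]{BZ17} R.~H. Bamler and Q.~S. Zhang, \emph{Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature}, Adv. Math. \textbf{319} (2017).

\bibitem[BGG14]{BGG14} F.~Bolley, I.~Gentil and A.~Guillin, \emph{Dimensional contraction via Markov transportation distance}, J. London Math. Soc. \textbf{90} (2014).

\bibitem[CS12]{CS12} F.~Cavalletti and K.-T. Sturm, \emph{Local curvature-dimension condition implies measure-contraction property}, J. Funct. Anal. \textbf{262} (2012).

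\bibitem[CMZ23]{CMZ23} P.-Y. Chan, Z.~Ma and Y.~Zhang, \emph{A local Sobolev inequality on Ricci flow and its applications}, J. Funct. Anal. \textbf{285} (2023); arXiv:2111.05517.

\bibitem[Che09]{Che09} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009).

\bibitem[CK26]{CK26} B.~Chow and R.~Koirala, \emph{The Fisher metric of the Ricci flow heat kernel}, arXiv:2608.14478.

\bibitem[FH25]{FH25} M.~Flaim and E.~Hupp, \emph{On a parabolic curvature lower bound generalizing Ricci flows}, arXiv:2507.05032.

\bibitem[HN14]{HN14} H.-J. Hein and A.~Naber, \emph{New logarithmic Sobolev inequalities and an $\varepsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. \textbf{67} (2014).

\bibitem[HP26a]{HP26a} S.~Huang and Z.~Peng, \emph{Pseudolocality and strong uniqueness for complete Ricci flows}, arXiv:2610.18364.

\bibitem[HP26b]{HP26b} S.~Huang and Z.~Peng, \emph{Local entropy and pseudolocality for complete Ricci flows}, arXiv:2612.05623.

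\bibitem[J21]{J21} W.~Jian, \emph{On the improved no-local-collapsing theorem of Ricci flow}, arXiv:2107.12515.

\bibitem[KS18]{KS18} E.~Kopfer and K.-T. Sturm, \emph{Heat flow on time-dependent metric measure spaces and super-Ricci flows}, Comm. Pure Appl. Math. \textbf{71} (2018); arXiv:1611.02570.

\bibitem[KP11]{KP11} K.~Kuwada and R.~Philipowski, \emph{Non-explosion of diffusion processes on manifolds with time-dependent metric}, Math. Z. \textbf{268} (2011).

\bibitem[LY86]{LY86} P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986).

\bibitem[MT10]{MT10} R.~J. McCann and P.~M. Topping, \emph{Ricci flow, entropy and optimal transportation}, Amer. J. Math. \textbf{132} (2010).

\bibitem[Per02]{Per02} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Str22]{Str22} J.~Streets, \emph{Scalar curvature, entropy, and generalized Ricci flow}, arXiv:2207.13197.

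\bibitem[W18]{W18} B.~Wang, \emph{The local entropy along Ricci flow, Part A: the no-local-collapsing theorems}, Camb. J. Math. \textbf{6} (2018); arXiv:1706.08485.

\bibitem[Ye15]{Ye15} R.~Ye, \emph{The logarithmic Sobolev and Sobolev inequalities along the Ricci flow}, Commun. Math. Stat. \textbf{3} (2015).

\bibitem[Zhq10]{Zhq10} Q.~S. Zhang, \emph{Sobolev inequalities, heat kernels under Ricci flow, and the Poincar\'e conjecture}, CRC Press, 2010.

\end{thebibliography}

\end{document}
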